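\documentclass[10pt,aps,amsmath,amssymb,prd,twocolumn]{revtex4-2}

\begin{document}
\title{Exact cancellation of coincident Newtonian noise with steered null streams in Einstein Telescope's triangular configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seismic disturbances will produce correlated Newtonian noise and coincident glitches in the three detectors of a triangular Einstein Telescope (ET). A recent study concluded that the null stream cannot mitigate either. We show that the null stream is one member of a two-parameter family. A sum of the three outputs with suitable delays cancels every disturbance of a given horizontal slowness at all twelve test masses, whatever its waveform and polarization. Gravitational waves survive in this sum: for horizontal shear waves at 4--6\,Hz, it retains 40--50\% of the average squared signal-to-noise ratio of the triangle. No analysis, linear or not, can guarantee more against this class of glitches. If the delays are fitted to the strain data, an identifiable loud glitch is removed at the cost of two further degrees of freedom. The same geometry gives the Newtonian cross-spectral matrix for arbitrary anisotropy, bounds on its effect on detection, and a stochastic-background estimator that single-slowness noise cannot bias. All results are analytic. They do not remove the limitations set by diffuse seismic fields and magnetic noise.
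\end{abstract}

\maketitle

\section{Introduction}
A gravitational wave (GW) has two polarizations, so three detectors provide a combination of data from which it is absent. G\"ursel and Tinto constructed this null stream for a network of distant detectors, where it depends on the sky position of the source \cite{GuTi1989}. For three interferometers nested in an equilateral triangle, it is the plain sum of the outputs and cancels all long-wavelength signals at once \cite{Freise2009}. This property is one of the arguments for building the Einstein Telescope (ET) as a triangle. It allows noise spectra to be estimated in the presence of signals, and a glitch in one interferometer to be modeled without contamination by GWs \cite{GNH2022,Narola2025}. Narola et al.\ left glitches that are coincident in several interferometers to future work \cite{Narola2025}.

The triangle also places test masses of different interferometers a few hundred meters apart, where they share the Newtonian noise (NN) of the seismic field. Janssens et al.\ identified five couplings between any two interferometers and added them incoherently \cite{JaEA2022}. Badaracco et al.\ included the four test masses of a vertex in the design of seismometer arrays for isotropic fields \cite{BHR2024}. Correlations were shown to be beneficial in some phenomenological models \cite{Cireddu2024,Wong2024}.

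The study closest to ours is by Harms \cite{Harms2026}, who simulated ET data from site measurements. He estimated about $6\times10^5$ Newtonian glitches per interferometer and year, and found that their shape in the null stream differs from their shape in the individual interferometers. He concluded that the null stream can model neither these glitches nor the noise spectra, and that environmental correlations mostly lower the signal-to-noise ratio (SNR). The subsequent ET geometry comparison describes the null stream as a tool for non-environmental artifacts \cite{Report2026}.

In Ref.~\cite{Harms2026}, the three channels of one seismometer are mixed to reproduce a prescribed coherence. This procedure does not impose the travel-time relations of a wave crossing the detector. Here we show that these relations imply an exact linear constraint on the three outputs, which reverses the conclusion for disturbances with one horizontal slowness.

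The idea of canceling a disturbance with combinations of GW channels is established. It underlies time-delay interferometry \cite{TiAr1999}, displacement-noise-free interferometry \cite{KaCh2004}, and NN reduction in full-tensor detectors \cite{HaPa2015} and atom-interferometer arrays \cite{Chaibi2016}. Null steering and least-squares direction finding are standard in array processing \cite{VanTrees2002}. To our knowledge, it has not been noticed that the ET triangle, with no additional readout, has an exact seismic null.

We derive the steered null stream in section \ref{sec:steer} and the NN cross-spectral matrix in section \ref{sec:correl}. Section \ref{sec:impact} gives the consequences for SNRs and stochastic searches. In section \ref{sec:transient}, we determine how much of a signal can be protected from a coincident glitch. In section \ref{sec:blind}, we drop the assumption that the slowness of the glitch is known.

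\section{The steered null stream: a seismic redundancy of the triangle configuration}
\label{sec:steer}
We consider the three low-frequency interferometers and count indices modulo 3. Let $\vec u_k$ be the unit vector from vertex $k$ to vertex $k+1$. In the horizontal plane,
\begin{equation}
\sum_k\vec u_k=0,\qquad \sum_k\vec u_k\otimes\vec u_k=\tfrac32\,\mathbf 1 .
\label{eq:frame}
\end{equation}
The input test masses are at a distance $r$ from the nearest vertex, and the end test masses at a distance $r+D$. Numerical examples use $D=400$\,m \cite{Harms2026}. We neglect the light travel time along the arms of length $L$, a correction of order $2\pi fL/c\approx2\times10^{-3}$ at 10\,Hz.

Side $k$ holds one arm of interferometer $k$ and one arm of interferometer $k+1$. If a disturbance changes their lengths by $\ell_k$ and $\ell_k'$, its contribution to the output $d_k$ of interferometer $k$ is
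\begin{equation}
g_k=\ell_k-\ell'_{k-1}.
\label{eq:output}
\end{equation}
The central observation is that the second arm on each side is a copy of the first, translated by $D\vec u_k$, and that the three translations add up to zero. Hence there are points $\vec x_k$ with
\begin{equation}
\vec x_{k+1}-\vec x_k=D\vec u_k,\qquad \sum_k\vec x_k=0 .
\end{equation}

We say that a disturbance has \emph{horizontal slowness} $\vec\sigma$ if a test mass at position $\vec y$ near vertex $v$ is displaced by
\begin{equation}
\vec p^{\,(v)}(t-\vec\sigma\cdot\vec y).
\label{eq:class}
\end{equation}
The three vector functions $\vec p^{\,(v)}$ are arbitrary and may be unrelated to each other.

This class is much larger than that of pure compressional (P) or shear (S) waves. A horizontally layered medium is invariant under horizontal translations. All reflections, reverberations and P--S conversions of an incident plane wave therefore share its horizontal slowness, even though they travel at different speeds (Snell's law). The same is true of their gravity field at a fixed depth, including the contributions of the surface and of small identical caverns. Dispersive surface waves are covered by letting $\vec\sigma$ depend on frequency.

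Our main result is the following. \emph{The steered null stream
\begin{equation}
d_{\vec\sigma}(t)=\frac1{\sqrt3}\sum_{k=1}^3d_k(t+\vec\sigma\cdot\vec x_k)
\label{eq:steered}
\end{equation}
contains no contribution from any disturbance of horizontal slowness $\vec\sigma$. Up to an overall filter, it is the only time-invariant linear combination with this property. Both statements hold for every $r$ and $D$.}

To prove the cancellation, note that a test mass and its translated copy belong to the same vertex. Equation \eqref{eq:class} then gives $\ell_k'(t)=\ell_k(t-D\vec\sigma\cdot\vec u_k)$, and equation \eqref{eq:output} becomes
\begin{equation}
g_k(t+\vec\sigma\cdot\vec x_k)=\ell_k(t+\vec\sigma\cdot\vec x_k)-\ell_{k-1}(t+\vec\sigma\cdot\vec x_{k-1}).
\label{eq:telescope}
\end{equation}
The sum over $k$ vanishes. The ordinary null stream is the case $\vec\sigma=0$.

For uniqueness, we pass to Fourier amplitudes with time dependence $e^{-i\omega t}$. With $\vec q=\omega\vec\sigma$,
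\begin{equation}
d_{\vec\sigma}=w^\dagger d,\qquad w_k(\vec q)=e^{i\vec q\cdot\vec x_k}/\sqrt3 .
\end{equation}
Consider a wave with amplitude $\vec p$ at vertex $v$, and write $p_k=\vec p\cdot\vec u_k$, $\kappa_k=D\vec q\cdot\vec u_k$ and $\rho_k=r\vec q\cdot\vec u_k$. The four test masses of this vertex produce
\begin{equation}
\begin{split}
g_v&=-p_ve^{i\rho_v}-p_{v-1}e^{-i\rho_{v-1}},\\
g_{v+1}&=p_ve^{i(\rho_v+\kappa_v)},\\
g_{v-1}&=p_{v-1}e^{-i(\rho_{v-1}+\kappa_{v-1})}.
\end{split}
\label{eq:vertex}
\end{equation}
Since $p_v$ and $p_{v-1}$ can be chosen freely, these vectors fill a two-dimensional space. By equation \eqref{eq:telescope}, this space is the orthogonal complement of $w$. Only multiples of $w^\dagger$ annihilate it, which completes the proof.

It remains to see whether GWs survive. Let $w_0=(1,1,1)^T/\sqrt3$, and let $P=\mathbf 1-w_0w_0^\dagger$ be the projector onto the signal space. A signal $h=Ph$ appears as $(Pw)^\dagger h$. One GW polarization is therefore lost, and the orthogonal one is transmitted with the power fraction
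\begin{equation}
\eta(\vec q)=1-|w_0^\dagger w|^2=\frac49\sum_k\sin^2\frac{\kappa_k}{2}.
\label{eq:eta}
\end{equation}
An isotropic, unpolarized population has $\langle hh^\dagger\rangle\propto P$. For equal and independent instrument noise, the steered null stream thus retains the fraction $\eta/2$ of the average squared SNR.

Let $\kappa=D|\vec q|$, and let $\phi$ be the angle between $\vec q$ and a side. The Jacobi--Anger expansion and equation \eqref{eq:frame} give, respectively,
\begin{align}
\eta&=\frac23\Big[1-J_0(\kappa)-2\sum_{m\ge1}(-1)^mJ_{6m}(\kappa)\cos6m\phi\Big],\label{eq:bessel}\\
\eta&\le\kappa^2/6 .\label{eq:etabound}
\end{align}
The response is small when the horizontal wavelength greatly exceeds $D$. Table \ref{tab:eta} shows that it is of order one for horizontally traveling waves at a few hertz.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
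\hline
$1/|\vec\sigma|$, direction & 2\,Hz & 3\,Hz & 4\,Hz & 6\,Hz & 8\,Hz\\
\hline
3.5\,km/s, parallel & 0.30 & 0.58 & 0.82 & 1.00 & 0.90\\
3.5\,km/s, normal & 0.30 & 0.57 & 0.80 & 0.81 & 0.33\\
6\,km/s, parallel & 0.11 & 0.24 & 0.39 & 0.71 & 0.93\\
6\,km/s, normal & 0.11 & 0.24 & 0.39 & 0.70 & 0.88\\
\hline
\end{tabular}
\caption{GW transmission $\eta$. For a wave traveling parallel to a side, $\eta=\frac49[\sin^2(\kappa/2)+2\sin^2(\kappa/4)]$. For a wave traveling normal to a side, $\eta=\frac89\sin^2(\sqrt3\kappa/4)$.}
\label{tab:eta}
\end{table}

The construction does not require collinear arms. If the two equal, parallel arms of side $k$ are offset by any horizontal vector $\vec D_k$, then
\begin{equation}
\sum_kc_kg_k=\sum_k\big(c_k-c_{k+1}e^{i\vec q\cdot\vec D_k}\big)\ell_k .
\end{equation}
The class \eqref{eq:class} can excite each $\ell_k$ separately. A canceling combination therefore exists for all $\vec q$ if and only if $\sum_k\vec D_k=0$. Every such layout with threefold symmetry meets this condition.

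Deviations from equation \eqref{eq:class}, caused for example by unequal caverns or curved wavefronts, enter linearly. If the delay relation fails by a displacement $\epsilon_j$ in each of the six pairs of test masses, then $|w^\dagger g|\le\sum_j|\epsilon_j|/\sqrt3$.

\section{Environmental correlations}
\label{sec:correl}
We now turn to stationary fields that contain many slownesses. As in Refs.~\cite{JaEA2022,BHR2024}, we neglect correlations between vertices. We assume that all vertices see the same homogeneous statistics, so that the field at each is a sum of uncorrelated plane waves. We do not assume isotropy.

Define $C_{k,l}(\vec y)=\langle p_kp_l^*e^{i\vec q\cdot\vec y}\rangle$, where the brackets include the sum over waves. Multiplying the components of equation \eqref{eq:vertex}, summing over vertices and using $\sum_k\rho_k=\sum_k\kappa_k=0$, we obtain the power spectral densities (PSDs) and cross-PSDs of the NN:
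\begin{align}
S_{k,k}={}&2C_{k,k}(0)+2C_{k-1,k-1}(0)\nonumber\\
&+2\,{\rm Re}\,C_{k,k-1}(-r\vec u_{k+1}),\label{eq:psd}\\
S_{k+1,k}={}&-2C_{k,k}(D\vec u_k)-C_{k,k-1}(D\vec u_k-r\vec u_{k+1})\nonumber\\
&-C_{k+1,k}(D\vec u_k-r\vec u_{k-1})\nonumber\\
&+C_{k+1,k-1}\big((D+r)\vec u_k\big).\label{eq:five}
\end{align}
Equation \eqref{eq:five} is the coherent sum of the five couplings of Ref.~\cite{JaEA2022}.

These expressions simplify under two further assumptions, which we call the \emph{compact-vertex model}. First, we set $r=0$. This neglects phases of size $|\vec q|r$, about 0.3\,rad at 3\,Hz for a speed of 3.5\,km/s and the value $r=64$\,m of Ref.~\cite{BHR2024}. Second, we take the horizontal polarization of each wave to be linear, meaning that $\vec p$ is real up to a phase. This is true of P, SV, SH, Rayleigh and Love waves.

For $r=0$, the identity $\sum_kp_k=0$ turns equation \eqref{eq:vertex} into
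\begin{equation}
g_k^{(v)}=p_{1-v-k}\,e^{i\vec q\cdot(\vec x_k-\vec x_v)}.
\label{eq:compact}
\end{equation}
Equation \eqref{eq:frame} gives $\sum_m|p_m|^2=\frac32|\vec p\,|^2$. For linear polarization, squaring $\sum_mp_m=0$ gives $\sum_mp_mp_{m+1}^*=-\frac34|\vec p\,|^2$. Hence
\begin{equation}
\sum_vg^{(v)}g^{(v)\dagger}=\tfrac94|\vec p\,|^2\,(\mathbf 1-ww^\dagger),
\label{eq:sumrule}
\end{equation}
and the direction of polarization has dropped out.

Let $N=\langle|\vec p\,|^2\rangle/2$ be the NN PSD of one test mass averaged over horizontal directions, and let an overbar denote the power-weighted mean over waves. Summing equation \eqref{eq:sumrule} over waves shows that, \emph{for any distribution of directions, speeds and polarizations in the compact-vertex model,}
\begin{equation}
S=\tfrac92N\big(\mathbf 1-\overline{ww^\dagger}\big).
\label{eq:matrix}
\end{equation}
Each interferometer has the PSD $3N$, and the coherences are
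\begin{equation}
\frac{S_{k+1,k}}{3N}=-\tfrac12\,\gamma(D\vec u_k),\qquad\gamma(\vec y)=\overline{e^{i\vec q\cdot\vec y}}.
\label{eq:coh}
\end{equation}
The factor $-1/2$ was introduced in Ref.~\cite{Harms2026} as a simplified conversion that keeps only the aligned pairs of test masses. It turns out to hold for all twelve masses, provided that $\gamma$ is the complex coherence of the horizontal gravity field summed over both components.

As an example, take isotropic, uncorrelated P and S fields with wave numbers $k_{\rm P}$ and $k_{\rm S}$, and a compressional power fraction $\chi$. The gravitational acceleration is proportional to the combination $2\vec\xi_{\rm P}-\vec\xi_{\rm S}$ of seismic displacements. The correlation tensors for a separation along $\vec n$ are $(j_0+j_2)\mathbf 1-3j_2\,\vec n\otimes\vec n$ for P waves and $(j_0-\frac12j_2)\mathbf 1+\frac32j_2\,\vec n\otimes\vec n$ for S waves \cite{BHR2024}. Their horizontal traces give
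\begin{equation}
\begin{split}
\gamma={}&\frac{4\chi}{1+3\chi}\big[j_0(k_{\rm P}D)-\tfrac12j_2(k_{\rm P}D)\big]\\
&+\frac{1-\chi}{1+3\chi}\big[j_0(k_{\rm S}D)+\tfrac14j_2(k_{\rm S}D)\big].
\end{split}
\end{equation}

\section{The impact of anisotropic Newtonian noise on GW detection}
\label{sec:impact}
We add independent instrument noise to the compact-vertex model, so that the total noise matrix is $\Sigma=S_n\mathbf 1+S$. As in Ref.~\cite{Harms2026}, we divide the squared SNR at a given frequency by its value for uncorrelated noise with the same PSD:
\begin{equation}
R(h)=(S_n+3N)\,\frac{h^\dagger\Sigma^{-1}h}{h^\dagger h}.
\end{equation}
The population average is $\bar R=(S_n+3N)\,{\rm tr}(P\Sigma^{-1})/2$. Let $\alpha$ be the mean real part of the three coherences of $\Sigma$. For any wave vector $\vec q_0$, let $\Delta q^2=\overline{|\vec q-\vec q_0|^2}$. \emph{Then, for every anisotropy,}
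\begin{align}
R(h)&\ge\frac{S_n+3N}{S_n+\frac92N}\ge\frac23,\label{eq:R1}\\
\bar R&\ge\frac1{1-\alpha},\label{eq:R2}\\
\bar R&\ge\frac{\eta(\vec q_0)}{2}\,\frac{S_n+3N}{S_n+3N(D\Delta q/2)^2}.\label{eq:R3}
\end{align}

The first bound follows from $S\le\frac92N\mathbf 1$. Its first inequality is an equality for vertically incident waves, for which $S=\frac92NP$. The second bound follows from the Cauchy--Schwarz inequality ${\rm tr}(P\Sigma)\,{\rm tr}(P\Sigma^{-1})\ge4$ together with ${\rm tr}(P\Sigma)=2(S_n+3N)(1-\alpha)$. For the third, put $w=w(\vec q_0)$. Equations \eqref{eq:matrix} and \eqref{eq:etabound} give
\begin{equation}
w^\dagger Sw=\tfrac92N\,\overline{\eta(\vec q-\vec q_0)}\le3N\,(D\Delta q/2)^2 .
\label{eq:spread}
\end{equation}
We insert this into $h^\dagger\Sigma^{-1}h\ge|w^\dagger h|^2/(w^\dagger\Sigma w)$ and average over $h$.

Reference \cite{Harms2026} obtained the ratio $1/(1-\alpha)$, with minimum $2/3$, for three equal real coherences. Equation \eqref{eq:R1} extends this floor to every signal in an anisotropic field. Equation \eqref{eq:R2} shows that equal real coherences are the worst case at a given $\alpha$. Equation \eqref{eq:R3} shows that a natural field can produce a large gain, which grows without bound as $\Delta q$ and $S_n/N$ tend to zero.

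Equation \eqref{eq:spread} also gives the tolerance of the steered null stream. Consider waves at 4\,Hz traveling along a side at 3.5\,km/s, with a 10\% rms spread in $\vec q$. The NN amplitude in the steered null stream is at most 0.15 of that in one interferometer. If $3N=10S_n$, then $\bar R\ge3.7$.

Next, we ask whether the ordinary null stream determines the noise spectra. Its PSD is
\begin{equation}
w_0^\dagger\Sigma w_0=S_n+\tfrac92N\bar\eta .
\end{equation}
Suppose that $S_n$ is known and that one surface-wave mode of known speed dominates. By equation \eqref{eq:bessel}, $\bar\eta$ equals $\frac23[1-J_0(\kappa)]$ to within 0.4\% for $0<\kappa\le2$, whatever the distribution of directions. Here we used $|J_n(\kappa)|\le(\kappa/2)^n/n!$ and $1-J_0(\kappa)\ge3\kappa^2/16$. The null stream then fixes $N$, and with it the PSD of each interferometer. The same insensitivity to direction is used in the spatial-autocorrelation method of seismology \cite{Aki1957,Okada2006}. Some knowledge of the speed is necessary: vertically incident waves give $S\propto P$, exactly like an isotropic GW background.

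For noise with a single known slowness, a stochastic search needs neither $S_n$ nor the compact-vertex model. Define the aligned data $\tilde d_k=e^{-i\vec q\cdot\vec x_k}d_k$, normalized so that products average to cross-PSDs, and the weights $b_k=\sin\kappa_k-\frac13\sum_l\sin\kappa_l$. \emph{If the $b_k$ do not all vanish, then
\begin{equation}
\hat S_h=\frac{2\sum_kb_k\,{\rm Im}(\tilde d_{k+1}\tilde d_k^*)}{\sum_kb_k^2}
\label{eq:stoch}
\end{equation}
is an unbiased estimator of the PSD $S_h$ that an isotropic, unpolarized GW background produces in one interferometer. This holds for NN of slowness $\vec\sigma$ with any strength and polarization, and for independent instrument noises with any three PSDs.}

To see this, write $b_k=c_{k+1}-c_k$ with $\sum_kc_k=0$. The sum in the numerator equals
\begin{equation}
\sqrt3\;{\rm Im}\Big[d_{\vec\sigma}^*\sum_kc_k\tilde d_k\Big].
\label{eq:factor}
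\end{equation}
The NN is absent from $d_{\vec\sigma}$ and does not contribute to the mean. Instrument noise does not contribute because equation \eqref{eq:stoch} contains no autocorrelations. The background has $\langle h_{k+1}h_k^*\rangle=-S_h/2$, so the mean of ${\rm Im}(\tilde d_{k+1}\tilde d_k^*)$ is $\frac12S_h\sin\kappa_k$. The claim follows from $\sum_kb_k\sin\kappa_k=\sum_kb_k^2$. Imaginary cross spectra are used in a related way to reject instantaneous mixing in electroencephalography \cite{Nolte2004}.

For Gaussian noise and a weak background in the compact-vertex model, the two factors in equation \eqref{eq:factor} are independent. Their PSDs are $S_n$ and $(S_n+\frac92N)\sum_kc_k^2$. Since $\sum_kb_k^2=3\sum_kc_k^2$, the variance per segment is
\begin{equation}
{\rm var}\,\hat S_h=\frac{2S_n(S_n+\frac92N)}{\sum_kb_k^2}.
\end{equation}
For comparison, the usual cross-correlation estimator has variance $2S_n^2/3$ without NN, and $\sum_kb_k^2=2$ when the $\kappa_k$ are $0$ and $\pm\pi/2$.

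\section{Transient noise}
\label{sec:transient}
Consider a data segment of duration $T$ that contains a glitch, and $M$ of its positive frequencies $\omega_n=2\pi n/T$. We assume independent Gaussian noise with the same PSD in all interferometers. After whitening,
\begin{equation}
d_n=h_n+g_n+z_n\in\mathbb C^3 ,
\end{equation}
where the real and imaginary parts of all components of $z$ are independent standard normal variables. The Euclidean norm $\|h\|$ is then the SNR.

A class of glitches with unknown waveforms is described by subspaces $\mathcal G_n\subset\mathbb C^3$ in which the $g_n$ are arbitrary. Let $\Pi$ project onto their orthogonal complements. \emph{Among all tests for a given signal $h$ whose false-alarm probability is at most $P_{\rm f}$ for every glitch in the class, the largest detection probability that can be guaranteed for every glitch is
\begin{equation}
\Phi\big(\|\Pi h\|-\Phi^{-1}(1-P_{\rm f})\big),
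\label{eq:minimax}
\end{equation}
where $\Phi$ is the standard normal distribution function.}

The argument is a standard one in subspace detection \cite{ScFr1994}. The matched filter ${\rm Re}[(\Pi h)^\dagger d]$ is unaffected by the glitch and attains this value. Conversely, the class contains both $g=0$ and $g=-(\mathbf 1-\Pi)h$. Any test must therefore distinguish $z$ from $\Pi h+z$, and the Neyman--Pearson lemma bounds its power by expression \eqref{eq:minimax}.

The fraction of the average squared SNR that can be protected at a given frequency is thus ${\rm tr}(P\Pi)/2$. Our geometric results determine it for the scenarios in table \ref{tab:glitch}.

\begin{table}[ht!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{5.2cm}|c|}
\hline
 & {\bf Glitch of unknown waveform} & {\bf Fraction}\\
\hline
1 & Coincident; known slowness; any polarizations at any vertices & $\eta/2$\\
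\hline
2 & Coincident; known slowness, vertex and linear polarization (mean over vertices, $r=0$) & $1/2+\eta/4$\\
\hline
3 & In one known interferometer & $2/3$\\
\hline
4 & Three unrelated waveforms & $0$\\
\hline
\end{tabular}
\caption{Largest fraction of the average squared SNR that can be protected. The loss applies only to the times and frequencies occupied by the glitch.}
\label{tab:glitch}
\end{table}

In scenario 1, section \ref{sec:steer} gives $\Pi=ww^\dagger$. The steered null stream is therefore optimal, and no nonlinear or learned method can guarantee more from the strain data.

In scenarios 2 and 3, $\mathcal G_n$ is spanned by a known unit vector $a$. If $\nu=|w_0^\dagger a|^2$ is the fraction of the glitch energy that appears in the ordinary null stream, then ${\rm tr}(P\Pi)/2=(1+\nu)/2$. Wherever $\nu>0$, the estimate
\begin{equation}
\hat g=a\,\frac{w_0^\dagger d}{w_0^\dagger a}=g+a\,\frac{w_0^\dagger z}{w_0^\dagger a}
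\label{eq:reconstruct}
\end{equation}
reconstructs the glitch in all three interferometers. It is unbiased and contains no GW signal. Its total noise power is $1/\nu$ times that of one interferometer. The glitch in the null stream need not resemble the glitches in the interferometers, since a known filter relates them.

For a glitch in one interferometer, the case of Refs.~\cite{GNH2022,Narola2025}, we have $\nu=1/3$. For scenario 2, equation \eqref{eq:compact} gives $|g^{(v)}|^2=\frac32|\vec p\,|^2$ at each vertex, and equation \eqref{eq:sumrule} gives
\begin{equation}
\frac13\sum_v\nu^{(v)}=\frac\eta2 .
\end{equation}
When $\eta>2/3$, as for horizontal shear waves at 4--6\,Hz, coincident glitches are on average \emph{more} visible in the null stream than glitches in one interferometer. An individual $\nu^{(v)}$ can still vanish, for example for a P wave along the bisector of the vertex.

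Direct P and S arrivals generally have different horizontal slownesses. For speeds of 6 and 3.5\,km/s, they separate by 0.12\,s per kilometer of travel, so short arrivals from distant sources can be treated one after the other. If two linearly polarized arrivals of known geometry overlap at one vertex, $\mathcal G_n$ has dimension at most two and a glitch-free channel remains. Three overlapping arrivals with unrelated waveforms and linearly independent responses lead to scenario 4. There, the negative conclusion of Ref.~\cite{Harms2026} holds for every analysis, in the sense of expression \eqref{eq:minimax}.

\section{Utilizing the steered null stream when the slowness is unknown}
\label{sec:blind}
The slowness could be taken from seismometers. It can also be estimated from the strain data alone. Write $W_{\vec\sigma}d$ for the $M$ Fourier amplitudes of the steered null stream, and define
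\begin{equation}
\hat\sigma={\rm argmin}_{\vec\sigma}\,\|W_{\vec\sigma}d\| .
\label{eq:blind}
\end{equation}
This involves no model of the glitch waveform or of the signals. We give two results on its performance.

The first concerns loud glitches. Let $g=Ag^0$ have slowness $\vec\sigma_0$ in the interior of a compact search region. We call the glitch \emph{identifiable} if $\vec\sigma_0$ is the only zero of $F(\vec\sigma)=W_{\vec\sigma}g^0$ in this region. Let $y=h+z$ be the glitch-free data.

\emph{For an identifiable glitch, there is a real two-dimensional subspace $\mathcal T\subset\mathbb C^M$, depending only on $g^0$, such that the following holds for every $y$ as $A\to\infty$. The estimate $\hat\sigma$ tends to $\vec\sigma_0$. The component of $W_{\hat\sigma}d$ orthogonal to $\mathcal T$ tends to that of the ideal output $W_{\vec\sigma_0}y$. The component within $\mathcal T$ is asymptotically no larger in norm than that of the ideal output.}

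To prove this, we start from the minimizing property
\begin{equation}
\|AF(\hat\sigma)+W_{\hat\sigma}y\|\le\|W_{\vec\sigma_0}y\| .
\label{eq:minimal}
\end{equation}
Each $W_{\vec\sigma}$ has norm 1, so $A\|F(\hat\sigma)\|\le2\|y\|$. Compactness and identifiability give $\hat\sigma\to\vec\sigma_0$, and hence $W_{\hat\sigma}y\to W_{\vec\sigma_0}y$. It remains to show that the distance of $AF(\hat\sigma)$ from $\mathcal T$ tends to zero. The last claim then follows from equation \eqref{eq:minimal}.

Put $\delta_k=(\hat\sigma-\vec\sigma_0)\cdot\vec x_k$, so that $\sum_k\delta_k=0$. Let $\tilde g_{kn}$ be the amplitudes of $g^0$ aligned with $\vec\sigma_0$. Then
\begin{equation}
\sqrt3\,F_n=\sum_k\tilde g_{kn}e^{-i\omega_n\delta_k},\qquad\sum_k\tilde g_{kn}=0 .
\end{equation}
Suppose first that the real-linear map $\delta\mapsto(-i\omega_n\sum_k\tilde g_{kn}\delta_k)_n$ is injective on the plane $\sum_k\delta_k=0$, and let $\mathcal T$ be its range. Near $\vec\sigma_0$, the norm $\|F\|$ is at least a constant times $|\delta|$. Thus $A|\delta|$ is bounded, and the nonlinear terms of $AF$, which are of order $A|\delta|^2$, tend to zero.

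If the map is not injective, every $\tilde g_n$ is orthogonal to $(1,1,1)$ and to one further real vector. Hence $\tilde g_{kn}=c_kG_n$ with real $c_k$ that sum to zero. No $c_k$ vanishes, since $F$ would otherwise vanish along a line through $\vec\sigma_0$. After relabeling and rescaling, $c=(\lambda,1-\lambda,-1)$ with $0<\lambda<1$. With $m_j=\lambda(\delta_1-\delta_3)^j+(1-\lambda)(\delta_2-\delta_3)^j$,
\begin{equation}
\sqrt3\,F_n=e^{-i\omega_n\delta_3}G_n\big[-i\omega_nm_1-\tfrac12\omega_n^2m_2+O(m_2^{3/2})\big].
\end{equation}
The two leading terms are in quadrature, so $\|F\|$ is at least a constant times $|m_1|+m_2$ near $\vec\sigma_0$. Thus $Am_1$ and $Am_2$ are bounded, $Am_2^{3/2}\to0$, and the phase factor tends to 1. We can take $\mathcal T$ to be the real span of $(i\omega_nG_n)_n$ and $(\omega_n^2G_n)_n$. This completes the proof.

Subtracting a glitch model also removes Gaussian noise, in an amount that grows with the number of model parameters \cite{Harms2026}. Here the fit disturbs only two of the $2M$ real degrees of freedom of the steered null stream, however complicated the waveform is.

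Identifiability holds under mild conditions. Take $r=0$ and a glitch at one vertex with a fixed linear or elliptical polarization such that no $p_k$ vanishes. Suppose that its spectrum is nonzero in three consecutive bins, and that $D|\vec\sigma-\vec\sigma_0|<T/2$ throughout the search region. By equation \eqref{eq:compact}, $F_n=0$ requires $c_1\zeta_1+c_2\zeta_2+c_3=0$, with fixed nonzero complex $c_k$ and $\zeta_j=e^{-i\omega_n(\delta_j-\delta_3)}$. Two circles with different centers meet at most twice, so there are at most two solutions $(\zeta_1,\zeta_2)$. Two of the three bins must share a solution. Both $\delta_j-\delta_3$ are then multiples of $T/2$, and therefore zero.

The second result applies at finite amplitude, and to any fixed glitch, whether or not it has a single slowness. \emph{If the minimum in equation \eqref{eq:blind} is taken over a grid of $K$ slownesses, then with probability at least $1-\varepsilon$,
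\begin{equation}
\begin{split}
\|W_{\hat\sigma}g\|\le{}&\min_{\vec\sigma}\|W_{\vec\sigma}g\|+2\|h\|\\
&+\sqrt{2\tau}+2\sqrt{\tau+\sqrt{2M\tau}},
\end{split}
\label{eq:oracle}
\end{equation}
where $\tau=\ln[(K+1)/\varepsilon]$.} The constants are conservative, but the excess over the best grid point does not depend on the glitch amplitude.

For the proof, note that $Q=\|W_{\vec\sigma}d\|^2$ is a noncentral chi-squared variable with $2M$ degrees of freedom and noncentrality $\mu^2=\|W_{\vec\sigma}(h+g)\|^2$. By Lemma 8.1 of Ref.~\cite{Birge2001}, each of the inequalities
\begin{equation}
-B\le Q-2M-\mu^2\le B+2\tau,\quad B=2\sqrt{(2M+2\mu^2)\tau},
\end{equation}
fails with probability at most $e^{-\tau}$. We apply the lower one at all $K$ grid points and the upper one at the point that minimizes $\|W_{\vec\sigma}g\|$. Call the value of $\mu$ at this point $\mu_*$, and its value at $\hat\sigma$ call $\hat\mu$. Since $\hat\sigma$ minimizes $Q$ and $B\le2\sqrt{2M\tau}+2\mu\sqrt{2\tau}$,
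\begin{equation}
(\hat\mu-\sqrt{2\tau})^2\le(\mu_*+\sqrt{2\tau})^2+4\sqrt{2M\tau}+2\tau .
\end{equation}
Therefore $\hat\mu\le\mu_*+\sqrt{2\tau}+2(\tau+\sqrt{2M\tau})^{1/2}$. Equation \eqref{eq:oracle} follows because $\mu$ and $\|W_{\vec\sigma}g\|$ differ by at most $\|h\|$.

\section{Conclusions}
We have shown that the ET triangle has a null stream for every horizontal slowness. The reason is geometric: the two arms on each side are translated copies of each other, and the three translations close.

First, coincident Newtonian glitches with one horizontal slowness can be canceled exactly, for any waveform and polarization, and the resulting channel protects the largest possible share of the signal. If the polarization and vertex are also known, the ordinary null stream reconstructs the glitch in each interferometer wherever $\nu>0$. Second, the slowness of an identifiable loud glitch can be obtained from the strain data at the cost of two degrees of freedom. Third, in the compact-vertex model, the SNR ratio derived in Ref.~\cite{Harms2026} is the worst case over all anisotropies at a given mean coherence. Directional fields can give large gains, and noise of a single slowness need not bias a stochastic search.

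The conclusions of Ref.~\cite{Harms2026} remain in force in several situations. Vertically incident waves cannot be told from GWs by geometry. Diffuse fields and strongly scattered transients leave no noise-free channel. Magnetic disturbances have no useful propagation delay across $D$, so steering does not help against them.

We have not analyzed site data, and we do not know what fraction of the Newtonian glitches at the candidate sites is dominated by one slowness. This can be measured before construction. Four seismometers at the test-mass positions of one vertex would provide a seismic proxy for equation \eqref{eq:vertex}, to which the search of equation \eqref{eq:blind} can be applied directly.

\end{document}
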